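\documentclass[reqno,10pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\HH}{{\mathcal H}^{N-1}}
\newcommand{\C}{{\mathscr C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\n}{{\mathbf n}}
\newcommand{\wsto}{\stackrel{*}{\rightharpoonup}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\let\O=\Omega

\title[Energy assumptions for Ambrosio-Tortorelli critical points]{On the energy assumptions in the convergence of critical points of the Ambrosio-Tortorelli functional}
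\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Babadjian, Millot and Rodiac proved that critical points of the Ambrosio-Tortorelli functional converge to stationary points of the Mumford-Shah functional under two assumptions: the energies are bounded, and they converge to the energy of the limit. We remove the first assumption on star-shaped domains, on mean convex domains, and on all simply connected planar domains, by an a priori estimate valid for every critical point. Its main ingredient is an inequality of Modica type for the Ambrosio-Tortorelli system. Without the second assumption, we bound the first variation of the limit by the lost energy. We then show that this remainder cannot be dropped: in every dimension $N\geq2$, local minimizers with bounded energy and fixed smooth data may converge to a function which is not stationary up to the boundary.
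\end{abstract}

\maketitle

\section{Introduction}

Let $N\geq 2$, let $\O\subset\R^N$ be a bounded connected open set of class $\C^{2,1}$ with outer normal $\nu$, and let $g\in\C^{2,\alpha}(\partial\O)$ with $\alpha\in(0,1)$. Given $\e>0$ and $\eta_\e>0$, the {\it Ambrosio-Tortorelli functional} is
$$AT_\e(u,v):=\int_\O(\eta_\e+v^2)|\nabla u|^2\dd x+\int_\O\Big(\e|\nabla v|^2+\frac{(1-v)^2}{4\e}\Big)\dd x\,.$$
It acts on the set $\mathcal A_g(\O)$ of pairs $(u,v)\in H^1(\O)\times[H^1(\O)\cap L^\infty(\O)]$ with trace $(g,1)$. Unless stated otherwise, $\eta_\e/\e\to0$ as $\e\to0$. In this regime $AT_\e$ $\Gamma$-converges to the {\it Mumford-Shah functional}
$$MS(u):=\int_\O|\nabla u|^2\dd x+\HH(\widehat J_u)\,,\qquad \widehat J_u:=J_u\cup\big(\partial\O\cap\{u\neq g\}\big)\,,\quad u\in SBV^2(\O)\,,$$
see \cite{AT90,AT92} and \cite[Section 1]{BMR}. This describes the behavior of global minimizers. The algorithms used in fracture mechanics, however, only produce {\it critical points} \cite{Bourdin}, that is, weak solutions in $\mathcal A_g(\O)$ of
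\begin{equation}\label{eq:PDE}
\dive\big((\eta_\e+v_\e^2)\nabla u_\e\big)=0\,,\qquad -\e\Delta v_\e+\frac{v_\e-1}{4\e}+v_\e|\nabla u_\e|^2=0\,.
\end{equation}
Their limits were studied in dimension one in \cite{FLS,Le,BMR1D}, and in higher dimensions in \cite{BMR,BRR}.

\subsection{Inner variations and the two energy assumptions}

We call $X\in\C^1_c(\R^N;\R^N)$ {\it tangential} if $X\cdot\nu=0$ on $\partial\O$. If $\dive(\nabla u)=0$ and $\nabla u\cdot\nu\in L^2(\partial\O)$, the first inner variation of $MS$ at $u$ along such a field is
\begin{multline*}
\delta MS(u)[X]=\int_\O\big(|\nabla u|^2\Id-2\nabla u\otimes\nabla u\big):DX\dd x+\int_{\widehat J_u}\dive^{\widehat J_u}X\dd\HH\\
+2\int_{\partial\O}(\nabla u\cdot\nu)(X\cdot\nabla_\tau g)\dd\HH\,.
\end{multline*}
As in \cite{BMR}, $u$ is {\it stationary} if this vanishes for every tangential $X$. Babadjian, Millot and Rodiac \cite[Theorem 1.2]{BMR} proved that if critical points satisfy
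\begin{equation}\label{H1}\tag{H1}
\limsup_{\e\to0}AT_\e(u_\e,v_\e)<\infty\,,
\end{equation}
then a subsequence of $u_\e$ converges to some $u_*\in SBV^2(\O)$, and that $u_*$ is stationary provided
\begin{equation}\label{H2}\tag{H2}
AT_\e(u_\e,v_\e)\to MS(u_*)\,.
\end{equation}
For $N=2$, Babadjian, Rakovsky and Rodiac \cite{BRR} kept \eqref{H1} and weakened \eqref{H2} to the convergence of the phase-field energy to $\mathcal H^1(\widehat J_{u_*})$.

One would like to have the conclusion with neither assumption. The elastic energy of a critical point is always bounded, but no bound on its phase-field energy is given in these works. As for \eqref{H2}, the authors of \cite{BMR} expected it to be necessary, by analogy with the multiple interfaces of the Allen-Cahn equation \cite{HT}. To our knowledge, no example was available.

\subsection{Main results}

We remove \eqref{H1} under a condition on the domain alone. It asks for a deformation which does not move the boundary inwards and which increases the area of every hypersurface.

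\begin{definition}
The domain $\O$ is {\it non-trapping} if there is $X\in\C^1(\overline\O;\R^N)$ such that $X\cdot\nu\geq0$ on $\partial\O$ and $(\Id-n\otimes n):DX(x)>0$ for all $x\in\overline\O$ and $n\in\mathbf S^{N-1}$.
\end{definition}

Conditions of this kind appear in Pohozaev type uniqueness theorems \cite{Reichel}. See also \cite{White} for the related role of stationary varifolds in isoperimetric inequalities.

\begin{theorem}\label{thm:bound}
\begin{itemize}
\item[\it (i)] If $\O$ is non-trapping, there are $C,\e_0>0$, depending only on $\O$, such that for $\e\leq\e_0$ and $0<\eta_\e\leq1$ every critical point of $AT_\e$ satisfies
\begin{equation}\label{eq:bound}
AT_\e(u_\e,v_\e)+\int_{\partial\O}\big[(\partial_\nu u_\e)^2+\e(\partial_\nu v_\e)^2\big]\dd\HH\leq C\big(\|g\|^2_{H^1(\partial\O)}+\e\big)\,.
\end{equation}
\item[\it (ii)] Star-shaped domains, domains whose boundary has nonnegative mean curvature, and simply connected planar domains are non-trapping.
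\item[\it (iii)] If $\partial\O$ is disconnected, the conclusion of (i) is false. Hence for $N=2$ it holds if and only if $\O$ is simply connected.
\end{itemize}
\end{theorem}

On a non-trapping domain, our second result therefore applies to arbitrary critical points. We write $\mu_\e$ for the measure on $\overline\O$ whose density is the integrand of $AT_\e(u_\e,v_\e)$. For a matrix $A$, $|A|_*$ is the sum of the absolute values of the eigenvalues of $(A+A^T)/2$.

\begin{theorem}\label{thm:conv}
Let $(u_\e,v_\e)$ be critical points of $AT_\e$. Assume either that $\O$ is non-trapping or that \eqref{H1} holds. Along a subsequence, $\mu_\e\wsto\mu_*$ and $u_\e\to u_*$ in $L^2(\O)$, where $u_*\in SBV^2(\O)\cap L^\infty(\O)$, $\dive(\nabla u_*)=0$ and $\nabla u_*\cdot\nu\in L^2(\partial\O)$. The measure
$$\omega:=\mu_*-|\nabla u_*|^2\LL^N\res\O-\HH\res\widehat J_{u_*}$$
is nonnegative, and
\begin{equation}\label{eq:remainder}
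\big|\delta MS(u_*)[X]\big|\leq\int_{\overline\O}|DX|_*\dd\omega\quad\text{for every tangential }X\,.
\end{equation}
\end{theorem}

Assumption \eqref{H2} means $\omega=0$, so \eqref{eq:remainder} contains \cite[Theorem 1.2]{BMR}. Our last result shows that the right-hand side of \eqref{eq:remainder} cannot be replaced by zero, which confirms the expectation of \cite{BMR}. We call $(u_\e,v_\e)$ a {\it local minimizer} if, for some $r_\e>0$, it minimizes $AT_\e$ among all $(u,v)\in\mathcal A_g(\O)$ with $\|u-u_\e\|_{L^1(\O)}<r_\e$. Local minimizers are stable critical points.

\begin{theorem}\label{thm:ex}
In each of the following cases there are a $\C^\infty$ domain $\O$ and $g\in\C^\infty(\partial\O)$, both independent of $\e$, and local minimizers $(u_\e,v_\e)$ satisfying \eqref{H1}, such that $u_\e\to u_*$ in $L^2(\O)$ and $u_*$ is not stationary.
\begin{itemize}
\item[\it (i)] $N\geq3$, and $\eta_\e$ is any family with $\eta_\e/\e\to0$. Here $\mu_*$ has multiplicity two on a piece of catenoid contained in $J_{u_*}\subset\O$.
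\item[\it (ii)] $N\geq2$, and $\eta_\e$ is a suitable family with $\eta_\e/\e\to0$. Here $\mu_*$ has multiplicity one on a hemisphere of $\partial\O$ across which $u_*$ does not jump.
\end{itemize}
\end{theorem}

In particular, the convergence assumption of \cite{BRR} cannot be dropped either.

\begin{remark}
We do not decide whether \eqref{H1} can fail on a trapping domain for fixed $g$. In both examples, $\delta MS(u_*)$ is a measure carried by $(N-2)$-dimensional spheres of $\partial\O$, so we do not decide whether stationarity can fail for fields compactly supported in $\O$. The Neumann condition on the jump set, raised in \cite[Remark 1.2]{BMR}, is not addressed here.
\end{remark}

\subsection{Ideas of the proofs}

If the discrepancy $\e|\nabla v_\e|^2-(1-v_\e)^2/4\e$ were nonpositive, \eqref{eq:bound} would follow from the conservation law for the stress-energy tensor. For scalar equations this sign is Modica's estimate \cite{Modica}, which may fail for systems \cite{Smyrnelis}. We view $(u_\e,v_\e)$ as a map into the plane with the metric $(\eta_\e+v^2)\dd u^2+\e\dd v^2$. This metric has negative curvature, so the Bochner formula \cite{ES} has a favorable sign. As a result, the positive part of the discrepancy is controlled by the elastic energy, up to terms which can be absorbed.

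For Theorem \ref{thm:ex}, we construct a sequence of isolated local minimizers of a sharp interface energy whose limit is not stationary. We approximate each of them by the method of Kohn and Sternberg \cite{KS}, and take a diagonal family. In (i), the sequence comes from the classical fact, going back to Lindel\"of, that the dilations of a catenoid are all tangent to one cone. In (ii), a weak cohesive force keeps open a crack whose opening vanishes in the limit.

\medskip

Section \ref{sec:prel} fixes the notation and lists the results taken from \cite{BMR}. Section \ref{sec:bound} proves Theorem \ref{thm:bound} (i)--(ii), and Section \ref{sec:conv} proves Theorem \ref{thm:conv}. Section \ref{sec:ex} contains the examples, including Theorem \ref{thm:bound} (iii). An approximation lemma is proved in the Appendix.

\section{Notation and preliminaries}\label{sec:prel}

\subsection{Functions of bounded variation}

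We follow \cite{AFP}. The space $SBV^2$ consists of the $SBV$ functions with approximate gradient $\nabla u\in L^2$ and $\HH(J_u)<\infty$. The normal to $\widehat J_u$ is $\nu_u$ and the jump is $[u]$, with $|[u]|=|u-g|$ on $\partial\O$. A set $F$ of finite perimeter $\Per(F)$ in $\R^N$ has reduced boundary $\partial^*F$ and outer normal $\nu_F$. If its volume $|F|$ is finite, then $|F|^{\frac{N-1}N}\leq\Per(F)$. Inclusions are understood up to negligible sets, and we omit the measure in an integral when it is clear. Balls have positive mean curvature.

\subsection{Critical points}

Set
$$e_\e:=(\eta_\e+v_\e^2)|\nabla u_\e|^2,\quad m_\e:=\e|\nabla v_\e|^2+\frac{(1-v_\e)^2}{4\e},\quad \xi_\e:=\e|\nabla v_\e|^2-\frac{(1-v_\e)^2}{4\e},$$
$$T_\e:=(e_\e+m_\e)\Id-2(\eta_\e+v_\e^2)\nabla u_\e\otimes\nabla u_\e-2\e\nabla v_\e\otimes\nabla v_\e\,.$$
By \cite[Theorem 1.1, Lemma 3.1, Proposition 4.2]{BMR}, a critical point belongs to $\C^\infty(\O)\cap\C^{2}(\overline\O)$ and satisfies $0\leq v_\e\leq1$ and $|u_\e|\leq\|g\|_\infty$. Moreover, for every $X\in\C^1(\overline\O;\R^N)$,
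\begin{multline}\label{eq:noether}
\int_\O T_\e:DX+\int_{\partial\O}\big[(1+\eta_\e)(\partial_\nu u_\e)^2+\e(\partial_\nu v_\e)^2\big]X\cdot\nu\\
=(1+\eta_\e)\int_{\partial\O}\big[|\nabla_\tau g|^2X\cdot\nu-2\,\partial_\nu u_\e\,X\cdot\nabla_\tau g\big]\,.
\end{multline}

\subsection{Compactness}\label{sec:comp}

Let $(u_\e,v_\e)\in\mathcal A_g(\O)$ satisfy \eqref{H1}, $0\leq v_\e\leq1$ and $|u_\e|\leq\|g\|_\infty$. By \cite[Proposition 4.1]{BMR}, a subsequence converges in $L^2$ to some $(u_*,1)$ with $u_*\in SBV^2(\O)$, and
\begin{equation}\label{eq:lsc}
v_\e\nabla u_\e\rightharpoonup\nabla u_*\ \text{ in }L^2\,,\qquad\HH(\widehat J_{u_*})\leq\liminf_{\e\to0}\int_\O(1-v_\e)|\nabla v_\e|\,.
\end{equation}
This holds for any $\eta_\e>0$, since the energy increases with $\eta_\e$. For critical points, \cite[Lemma 4.1]{BMR} adds that $\dive(\nabla u_*)=0$, that $\partial_\nu u_\e\rightharpoonup\nabla u_*\cdot\nu$ in $L^2(\partial\O)$, and that $\int_{\partial\O}\e(\partial_\nu v_\e)^2$ is bounded.

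\section{A priori estimates for critical points}\label{sec:bound}

\subsection{An inequality of Modica type}

The next estimate holds on every domain $\O$.

\begin{proposition}\label{prop:modica}
There is $\e_0=\e_0(\O)>0$, and for each $\delta\in(0,1)$ a constant $C_\delta$, such that for $\e\leq\e_0$ and any $\eta_\e>0$ every critical point satisfies
$$\int_\O(\xi_\e)_+\leq4\delta\int_\O m_\e+C_\delta\Big(\int_\O e_\e+\e\int_{\partial\O}|\partial_\nu v_\e|\Big)\,.$$
\end{proposition}

In this subsection we work in $\O':=\O/(2\e)$, with $u(x):=\e^{-1/2}u_\e(2\e x)$ and $v(x):=v_\e(2\e x)$. Put $z:=1-v$, $\rho:=(\eta_\e+v^2)^{1/2}$ and $s:=v|\nabla u|^2$. Then \eqref{eq:PDE} becomes
\begin{equation}\label{eq:scaled}
\dive(\rho^2\nabla u)=0\,,\qquad\Delta z=z-s\,.
\end{equation}
The densities $e_\e$, $m_\e$, $\xi_\e$, multiplied by $4\e$, become $e:=\rho^2|\nabla u|^2$, $m:=|\nabla v|^2+z^2$, $\xi:=|\nabla v|^2-z^2$. The inequality to be proved reads
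\begin{equation}\label{eq:goal}
\int_{\O'}\xi_+\leq4\delta\int_{\O'}m+C_\delta\Big(\int_{\O'}e+\int_{\partial\O'}|\partial_\nu v|\Big)\,.
\end{equation}
We introduce
$$h:=|\nabla v|^2+e\,,\qquad P:=h-z^2\,,\qquad Q:=P-\delta(1-v^2)\,.$$
Correcting $P$ by a concave function of the phase field is a device from the scalar theory, see \cite{Chen,HT}. Finally, let $\Psi$ be the convex $\C^{1,1}$ function with $\Psi(0)=0$ and $\Psi'(t)=\min\{1,\delta t_+/2\}^{2/\delta}$.

\begin{lemma}\label{lem:bochner}
We have $\Delta\Psi(Q)\geq\frac\delta2\Psi(Q)-8e$ a.e.\ in $\O'$.
\end{lemma}

\begin{proof}
{\it Step 1: the Bochner formula.} Consider the symmetric matrices
$$A:=D^2v-v\nabla u\otimes\nabla u\,,\qquad B:=\rho D^2u+\frac v\rho(\nabla u\otimes\nabla v+\nabla v\otimes\nabla u)\,.$$
Write $p:=\nabla u\cdot\nabla v$, $q:=|\nabla u|^2$, $r:=|\nabla v|^2$, $a:=D^2v\nabla u\cdot\nabla u$ and $b:=D^2u\nabla u\cdot\nabla v$. Then
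$$\tfrac12\Delta h=|D^2v|^2+\nabla v\cdot\nabla\Delta v+\rho^2|D^2u|^2+\rho^2\nabla u\cdot\nabla\Delta u+4vb+q(r+v\Delta v)\,.$$
By \eqref{eq:scaled}, $\Delta v=vq-z$ and $\Delta u=-2vp/\rho^2$. Hence
\begin{align*}
\nabla v\cdot\nabla\Delta v&=r+qr+2vb\,, & \rho^2\nabla u\cdot\nabla\Delta u&=-2p^2-2v(a+b)+4v^2p^2/\rho^2\,,\\
|A|^2&=|D^2v|^2-2va+v^2q^2\,, & |B|^2&=\rho^2|D^2u|^2+4vb+2v^2(qr+p^2)/\rho^2\,.
\end{align*}
Together with $\frac12\Delta z^2=r+z^2-zvq$, these give
\begin{equation}\label{eq:boch}
\tfrac12\Delta P=|A|^2+|B|^2-z^2+\frac{2\eta_\e}{\rho^2}(qr-p^2)\geq|A|^2+|B|^2-z^2\,.
\end{equation}
We also have $\frac12\nabla P-z\nabla v=\frac12\nabla h=A\nabla v+\rho B\nabla u$. By the Cauchy-Schwarz inequality,
$$h\,(|A|^2+|B|^2)\geq\big|\tfrac12\nabla P-z\nabla v\big|^2\geq z^2(h-e)-z\nabla v\cdot\nabla P\,.$$
Thus, where $h>0$, the operator $L:=\Delta+2zh^{-1}\nabla v\cdot\nabla$ satisfies $LP\geq-2z^2e/h$.

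\smallskip
\noindent{\it Step 2: an inequality for $Q$.} On $\{Q>0\}$ we have $h>z^2$ and $h>\delta z$. There, the drift of $L$ has norm at most $2$, $LP\geq-2e$, and
$$L(v^2)=2r+2vs+2vz-4vz\,e/h\geq2r-4e/\delta\,.$$
Since $r\geq Q-e$, we obtain $LQ\geq2\delta Q-8e$. On the other hand, \eqref{eq:boch} gives directly
$$\Delta Q\geq-2z^2+2\delta(r-vz)\geq2\delta Q-2e-2\,,$$
which is at least $\delta Q-2e$ when $Q\geq2/\delta$. Altogether,
$$\Delta Q\geq\delta Q-8e-2|\nabla Q|\,{\bf 1}_{\{Q<2/\delta\}}\quad\text{on }\{Q>0\}\,.$$

\noindent{\it Step 3: absorbing the drift.} For $0<t<2/\delta$ we have $\Psi''(t)=2\Psi'(t)/(\delta t)$. Hence, on $\{0<Q<2/\delta\}$,
$$\Psi''(Q)|\nabla Q|^2-2\Psi'(Q)|\nabla Q|\geq-\tfrac\delta2Q\Psi'(Q)\,.$$
Since $0\leq\Psi'\leq1$, the chain rule gives $\Delta\Psi(Q)\geq\frac\delta2Q\Psi'(Q)-8e$ a.e.\ in $\O'$. We conclude because $t\Psi'(t)\geq\Psi(t)$.
\end{proof}

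Let $d:=\dist(\cdot,\partial\O')$. We fix $\e_0$ so that, for $\e\leq\e_0$, $d$ is $\C^2$ with $|\Delta d|\leq1$ on $\overline{\O'}\cap\{d\leq2\}$.

\begin{lemma}\label{lem:layer}
We have $\int_{\O'\cap\{d<1\}}m\leq32\int_{\partial\O'}|\partial_\nu v|$.
\end{lemma}

\begin{proof}
The function $\vartheta:=(1-d/2)_+^5$ satisfies $\Delta\vartheta\geq\frac52(1-d/2)_+^3\geq2\vartheta$. On $\partial\O'$ we have $z=0$ and $\partial_\nu z\leq0$. Green's formula and \eqref{eq:scaled} give
$$\int_{\O'}\big[s\vartheta+z(\Delta\vartheta-\vartheta)\big]=\int_{\partial\O'}|\partial_\nu v|\,.$$
Since $\frac12\Delta z^2=m-sz$, we also have $\int m\vartheta=\int[sz\vartheta+\frac12z^2\Delta\vartheta]$. This is at most the left-hand side above, and $\vartheta\geq1/32$ on $\{d<1\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:modica}]
We multiply the equation for $z$ by $1$, by $z$ and by $\min\{z,\delta\}$. This yields
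$$\int z\leq\int s\,,\qquad\int sz=\int m\,,\qquad\int_{\{z<\delta\}}|\nabla v|^2\leq\delta\int s\,.$$
As $sv\leq e$, it follows that $\int s\leq\int(m+e)$. On $\{z<\delta\}$ we use $\xi_+\leq|\nabla v|^2$. On $\{z\geq\delta\}$ we have $\xi\leq Q+2\delta z\leq Q{\bf 1}_{\{Q\geq\delta^2\}}+3\delta z$. Therefore
\begin{equation}\label{eq:split}
\int_{\O'}\xi_+\leq4\delta\int_{\O'}(m+e)+\int_{\{Q\geq\delta^2\}}Q\,.
\end{equation}
Let $\chi\in\C^2_c(\O';[0,1])$ be a function of $d$ with $\chi=1$ on $\{d\geq1\}$ and $|\Delta\chi|\leq C$. Since $\Psi(Q)\in W^{2,\infty}_{\rm loc}$ and $0\leq\Psi(Q)\leq Q_+\leq m+e$, Lemma \ref{lem:bochner} implies
$$\frac\delta2\int_{\{d\geq1\}}\Psi(Q)\leq8\int_{\O'}e+C\int_{\{d<1\}}(m+e)\,.$$
By convexity, $t\leq C_\delta\Psi(t)$ for $t\geq\delta^2$. So the last term of \eqref{eq:split} is at most $C_\delta(\int_{\O'}e+\int_{\{d<1\}}m)$, and Lemma \ref{lem:layer} gives \eqref{eq:goal}.
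\end{proof}

\subsection{The energy bound}

\begin{proof}[Proof of Theorem \ref{thm:bound} (i)]
Take $X$ from the definition and add a small multiple of a $\C^1$ extension of $\nu$. Then $X\cdot\nu\geq c$ and $(\Id-n\otimes n):DX\geq c$ for some $c>0$. Summing over an orthonormal basis gives $\dive X\geq c$. Writing $\nabla v_\e=|\nabla v_\e|n$ and $m_\e=2\e|\nabla v_\e|^2-\xi_\e$, we find
\begin{align*}
(m_\e\Id-2\e\nabla v_\e\otimes\nabla v_\e):DX&=2\e|\nabla v_\e|^2(\Id-n\otimes n):DX-\xi_\e\dive X\\
&\geq c\,m_\e-\xi_\e(\dive X-c)\geq c\,m_\e-C(\xi_\e)_+\,.
\end{align*}
Let $\Lambda_\e$ be the boundary integral in \eqref{eq:bound}. By \eqref{eq:noether} and Young's inequality,
$$\int_\O m_\e+\Lambda_\e\leq C\Big(\int_\O(\xi_\e)_++\int_\O e_\e+\|g\|^2_{H^1(\partial\O)}\Big)\,.$$
We apply Proposition \ref{prop:modica} with $4C\delta\leq1/2$. Since $\e\int_{\partial\O}|\partial_\nu v_\e|\leq C\sqrt{\e\Lambda_\e}$, another use of Young's inequality gives
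$$\int_\O m_\e+\Lambda_\e\leq C\Big(\int_\O e_\e+\|g\|^2_{H^1(\partial\O)}+\e\Big)\,.$$
Finally, $u_\e$ minimizes $u\mapsto\int_\O(\eta_\e+v_\e^2)|\nabla u|^2$ among functions with trace $g$. Comparison with the harmonic extension of $g$ gives $\int_\O e_\e\leq C\|g\|_{H^1(\partial\O)}^2$.
\end{proof}

\subsection{Non-trapping domains}

\begin{proof}[Proof of Theorem \ref{thm:bound} (ii)]
If $\O$ is star-shaped about $x_0$, take $X=x-x_0$. In the other two cases let $d:=\dist(\cdot,\partial\O)$, $\varphi(t):=(1-t/t_0)_+^2$ with $t_0$ small, and $Y:=-\varphi(d)\nabla d$. Then $Y\in\C^1(\overline\O;\R^N)$ and $Y=\nu$ on $\partial\O$.

Assume that the mean curvature is nonnegative, so that $\Delta d\leq0$ near $\partial\O$. Since $D^2d\,\nabla d=0$ and $-\varphi'\geq2\varphi/t_0$, for $t_0$ small we have
$$(\Id-n\otimes n):DY\geq\big(-\varphi'(d)-|D^2d|\varphi(d)\big)\big(1-(n\cdot\nabla d)^2\big)\geq0\,.$$
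Then $X=x+KY$ works for $K$ large.

Assume now that $\O\subset\R^2$ is simply connected. With its intrinsic distance, $\overline\O$ is a CAT(0) space \cite{Bishop}. Let $\varrho$ be the intrinsic distance to a point $x_0\in\O$, and let $f:=\varrho^2/2$. The CAT(0) inequality along segments gives $D^2f\geq\Id$ in $\mathscr D'(\O)$. At a.e.\ $y$ we have $\nabla f(y)=\varrho(y)\theta(y)$, where $\theta(y)$ is the final direction of the shortest path from $x_0$ to $y$. We claim that
\begin{equation}\label{eq:theta}
\limsup_{d(y)\to0}\ \theta(y)\cdot\nabla d(y)\leq0\,.
\end{equation}
Shortest paths are straight inside $\O$. If \eqref{eq:theta} fails, we follow one of them backwards from a point close to $\partial\O$ and reach a point $y_0\in\partial\O$ which it leaves in a direction $\theta$ with $\theta\cdot\nu(y_0)<0$. Let $y_{\pm t}$ be the points of the path at arclength $\pm t$ from $y_0$. Their intrinsic distance is $2t$. As $\partial\O$ is $\C^1$, it is also $(1+o(1))|y_t-y_{-t}|$. This forces $y_{-t}=y_0-t\theta+o(t)\notin\overline\O$, a contradiction.

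Choose a smooth field $Z$ with $Z\cdot\nu\geq1/2$ on $\partial\O$. For small $t$, the map $\Phi_t:={\rm id}-tZ$ sends $\overline\O$ into $\O\cap\{d\geq t/4\}$. Let $f_t$ be the mollification of $f$ at scale $t/8$, and let $X_t:=\nabla(f_t\circ\Phi_t)$. Since $\nabla f$ is bounded, $DX_t\geq(1-Ct)\Id$. By \eqref{eq:theta}, $X_t\cdot\nu\geq-o(1)$ uniformly on $\partial\O$ as $t\to0$. Hence $X=X_t+\tau Y$ works if we fix $\tau>0$ small and then take $t$ small.
\end{proof}

\section{Convergence of critical points}\label{sec:conv}

We first recall the slicing step of the lower bound in \cite{AT92}.

\begin{lemma}\label{lem:slice}
Let $(u_\e,v_\e)\to(u_*,1)$ be as in Section \ref{sec:comp}, with any $\eta_\e>0$. For every open ball $B$ and every $n\in\mathbf S^{N-1}$,
$$\liminf_{\e\to0}\int_{B\cap\O}(1-v_\e)|\partial_nv_\e|\geq\int_{B\cap\widehat J_{u_*}}|\nu_{u_*}\cdot n|\dd\HH\,.$$
In particular, every weak* limit of $m_\e\LL^N\res\O$ is at least $\HH\res\widehat J_{u_*}$.
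\end{lemma}

\begin{proof}
Extend all pairs by $(G,1)$ outside $\O$, where $G$ is a Lipschitz extension of $g$. Pass to a subsequence which realizes the lower limit and converges in $L^2$ on a.e.\ chord $\ell$ of $B$ parallel to $n$. Fix $\tau>0$. Along any subsequence on which $\int_\ell v_\e^2|u_\e'|^2$ is bounded, $\min v_\e\to0$ on every interval around a jump point of $u_*|_\ell$. Since $2\int_0^1(1-t)\dd t=1$, the lower limit of $\int_\ell[(1-v_\e)|v_\e'|+\tau v_\e^2|u_\e'|^2]$ is at least the number of these jump points. Fatou's lemma and \cite[Theorem 3.108]{AFP} give the inequality as $\tau\to0$. The last assertion follows from $m_\e\geq(1-v_\e)|\partial_nv_\e|$, by differentiation of measures for a countable dense set of directions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
By Theorem \ref{thm:bound}, \eqref{H1} holds in both cases, and Section \ref{sec:comp} provides $u_*$. We regard all measures as measures on $\R^N$. Along a subsequence,
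$$(\eta_\e+v_\e^2)\nabla u_\e\otimes\nabla u_\e+\e\nabla v_\e\otimes\nabla v_\e\wsto\nabla u_*\otimes\nabla u_*+\Gamma\,,\qquad\frac{(1-v_\e)^2}{4\e}\wsto W\,.$$
By \eqref{eq:lsc}, the matrix-valued measure $\Gamma$ dominates every weak* limit of $\e\nabla v_\e\otimes\nabla v_\e$. In particular $\Gamma\geq0$. Set $\sigma:=\HH\res\widehat J_{u_*}$ and $\Theta:=\tr\Gamma+W$. Then $\omega=\Theta-\sigma$, which is nonnegative by Lemma \ref{lem:slice}, and
$$T_\e\wsto T_*:=\big(|\nabla u_*|^2\Id-2\nabla u_*\otimes\nabla u_*\big)\LL^N\res\O+\Theta\,\Id-2\Gamma\,.$$
For tangential $X$, the limit of \eqref{eq:noether} is
$$\delta MS(u_*)[X]=-\int DX:\dd R\,,\qquad R:=\Theta\,\Id-2\Gamma-(\Id-\nu_{u_*}\otimes\nu_{u_*})\sigma\,.$$
As $R$ is symmetric, it is enough to show that $-\omega\,\Id\leq R\leq\omega\,\Id$.

For the parts singular with respect to $\sigma$, this follows from $\omega^s=\Theta^s$ and $0\leq\Gamma^s\leq\Theta^s\,\Id$. From now on $\Gamma$, $W$, $\Theta$, $R$ denote the densities with respect to $\sigma$ at a typical point $x_0$, and $n_0:=\nu_{u_*}(x_0)$. The density of $\omega$ is $\Theta-1\geq0$.

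We first use a blow-up, as in \cite[Lemmas 5.3 and 5.4]{BMR}. The boundary integrands in \eqref{eq:noether} are bounded in $L^1$, so $\dive T_*$ is a finite measure on $\R^N$. For $\sigma$-a.e.\ $x_0$, we thus have $|\dive T_*|(B_\varrho(x_0))=O(\varrho^{N-1})$, while the singular part of $T_*$ with respect to $\sigma$ has mass $o(\varrho^{N-1})$ in $B_\varrho(x_0)$. We may also assume that $x_0$ is a Lebesgue point of the densities and that $\widehat J_{u_*}$ has approximate tangent space $n_0^\perp$ there. Testing with $\varrho^{2-N}\phi((x-x_0)/\varrho)$ and letting $\varrho\to0$ gives
$$(\Theta\,\Id-2\Gamma):\int_{n_0^\perp}D\phi\dd\HH=0\quad\text{for all }\phi\in\C^\infty_c(\R^N;\R^N)\,.$$
This means that $\Gamma n_0=\frac12\Theta\,n_0$.

Next, $(1-v_\e)|\partial_nv_\e|\leq\lambda\e|\partial_nv_\e|^2+(1-v_\e)^2/(4\lambda\e)$ for $\lambda>0$. Apply Lemma \ref{lem:slice} for a countable dense set of pairs $(\lambda,n)$. At $\sigma$-a.e.\ point we obtain $\lambda\,\Gamma n\cdot n+W/\lambda\geq|n_0\cdot n|$ for all $\lambda$ and $n$. The choice $n=n_0$, $\lambda=1/\Theta$ yields $W\geq1/(2\Theta)$.

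Consequently, the restriction $\Gamma'\geq0$ of $\Gamma$ to $n_0^\perp$ satisfies
$$\tr\Gamma'=\frac\Theta2-W\leq\frac{\Theta^2-1}{2\Theta}\leq\Theta-1\,.$$
Since $Rn_0=0$ and $R=(\Theta-1)\Id-2\Gamma'$ on $n_0^\perp$, all eigenvalues of $R$ lie in $[1-\Theta,\Theta-1]$.
\end{proof}

\section{Non-stationary limits of local minimizers}\label{sec:ex}

Until Section \ref{sec:disc}, $\O=B\setminus O$, where $B$ is an open ball and the obstacle $O\subset B$ is the closure of a smooth open set. The datum $g$ is smooth, $g=0$ on $\partial B$, and $\|g\|_\infty=1$.

An {\it envelope} is an open set $E$ with $\C^{1,1}$ boundary $\Sigma$ such that $O\subset\overline E\subset B$. A function $\bar u$ is {\it simple} if it equals $\bar u^-$ in $\O\cap E$ and $\bar u^+$ in $\O\setminus E$, where $E$ is an envelope and $\bar u^\pm:\R^N\to[-1,1]$ are Lipschitz, with $\bar u^-=g$ on $\partial O$, $\bar u^+=0$ on $\partial B$, and $\bar u^+\neq\bar u^-$ everywhere on $\Sigma$. In this case $\widehat J_{\bar u}=\Sigma$. For $\beta\geq0$ we set
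$$MS_\beta(u):=MS(u)+\beta\int_{\widehat J_u}|[u]|\dd\HH\,.$$
We call $\bar u$ an {\it isolated local minimizer} of $MS_\beta$ if there is $r>0$ such that $MS_\beta(u)>MS_\beta(\bar u)$ whenever $u\in SBV^2(\O)$, $|u|\leq1$ and $0<\|u-\bar u\|_{L^1}\leq r$.

\begin{lemma}\label{lem:KS}
Assume that $\eta_\e/\e\to\beta^2$, and let $\bar u$ be a simple isolated local minimizer of $MS_\beta$. For small $\e$ there are local minimizers of $AT_\e$ such that $u_\e\to\bar u$ in $L^2(\O)$ and $AT_\e(u_\e,v_\e)\to MS_\beta(\bar u)$.
\end{lemma}

The proof is in the Appendix. By Lemma \ref{lem:slice}, every weak* limit $\mu$ of the corresponding measures $\mu_\e$ satisfies
\begin{equation}\label{eq:meas}
\mu\geq\HH\res\Sigma\,,\qquad\mu(\overline\O)=MS_\beta(\bar u)\,.
\end{equation}

\subsection{Two lemmas on perimeters}

Minimality criteria for $MS$ are known in other settings \cite{ABD,BM}. Our cracks rest on $\partial\O$, and we give a direct argument. It starts with a calibration by a field of extremals.

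\begin{lemma}\label{lem:calib}
Let $E$ be an envelope with $\Sigma=\Sigma_0\cup\Sigma_1$. Assume that $\Sigma_1$ is a compact subset of $\partial O$ on which $O$ has positive mean curvature. Assume that $\Sigma_0$ is a finite disjoint union of smooth compact connected minimal hypersurfaces with nonempty boundary, each of which is a radial graph with $x\cdot\nu_E\neq0$.

If $F\supset O$ has finite perimeter and $|F\triangle E|$ is small enough, then $\Per(F)\geq\Per(E)$, with equality only if $F=E$. If $\Sigma_0=\emptyset$, then moreover
\begin{equation}\label{eq:quant}
\Per(F)-\Per(E)\geq c\big(I(F)+|F\setminus E|\big)\,,\qquad I(F):=\int_{\partial^*F}(1-\n\cdot\nu_F)\,.
\end{equation}
Here $c>0$, and $\n$ is a fixed Lipschitz field with $|\n|\leq1$ and $\n=\nu_E$ on $\Sigma$.
\end{lemma}

\begin{proof}
{\it Step 1: the field.} Let $\Sigma'$ be a small neighborhood of $\Sigma_0$ in $\Sigma$. For $y\in\Sigma'$ and $|\lambda-1|<\lambda_0$, with $\lambda_0$ small, set $\n_0(\lambda y):=\nu_E(y)$. This Lipschitz unit field is normal to the leaves $\lambda\Sigma'$. Its divergence at $\lambda y$ is $H(y)/\lambda$ a.e., where $H$ is the mean curvature of $E$. Near the rest of $\Sigma$ we use the gradient of the signed distance to $\partial O$. We join the two fields by a normalized convex combination, away from $\Sigma_0$, where both are smooth. Any smooth unit extension of $\nu_E$ has divergence $H$ on $\Sigma$.

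We thus obtain, on a thin neighborhood $\mathcal N$ of $\Sigma$, a Lipschitz unit extension $\n_0$ of $\nu_E$. Its divergence vanishes in $K:=\{\lambda y:y\in\Sigma_0,\ |\lambda-1|<\lambda_0\}$ and is bounded below by a positive constant in $\mathcal N\setminus K$. Short segments entering $E$ from $\Sigma\setminus\Sigma_0$ in a uniformly transversal direction lie in $O$. Hence $(\mathcal N\cap E)\setminus O\subset K$ if $\mathcal N$ is thin.

Let $d:=\dist(\cdot,\Sigma)$. Take $\chi\in\C^\infty_c(\mathcal N;[0,1])$ equal to $1$ on $\{d\leq t_1\}$ for some $t_1>0$, and set $\n:=\chi\n_0$. With $G:=F\triangle E$, the divergence theorem gives
\begin{equation}\label{eq:cal}
\begin{split}
\Per(F)-\Per(E)&=I(F)+\int_{F\setminus E}\dive\n-\int_{E\setminus F}\dive\n\\
&\geq I(F)+\int_{F\setminus E}\chi\dive\n_0-\int_G|\nabla\chi|\,.
\end{split}
\end{equation}

\noindent{\it Step 2: the cut-off error.} Let $V(t):=|G\cap\{d>t\}|$. For a.e.\ $t$, the divergence theorem on the parts of $F\setminus E$ and $E\setminus F$ in $\{d>t\}$ gives
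$$\HH(\partial^*F\cap\{d>t\})\leq I(F)+\int_{\partial^*F\cap\{d>t\}}\n\cdot\nu_F\leq I(F)+CV(t)-V'(t)\,.$$
By the isoperimetric inequality, $V^{\frac{N-1}N}\leq I(F)+CV-2V'$. If $|G|$ is small, then $CV\leq\frac14V^{\frac{N-1}N}$. Suppose that $V(t_1)^{\frac{N-1}N}>2I(F)$. Then $(V^{1/N})'\leq-1/(8N)$ a.e.\ on $(0,t_1)$, which is impossible for small $|G|$. Hence $V(t_1)\leq2|G|^{1/N}I(F)$. For small $|G|$, \eqref{eq:cal} now yields
$$\Per(F)-\Per(E)\geq\tfrac12I(F)+\int_{F\setminus E}\chi\dive\n_0\,,\qquad V(t_1)\leq I(F)\,.$$
This proves $\Per(F)\geq\Per(E)$, and also \eqref{eq:quant} when $\Sigma_0=\emptyset$.

\smallskip
\noindent{\it Step 3: equality.} In case of equality, $I(F)=0$ and $G\subset K$. In particular $\nu_F=\n$ on $\partial^*F$. Let $\Sigma''$ be a small connected neighborhood in $\Sigma$ of a component of $\Sigma_0$. In the region foliated by the leaves $\lambda\Sigma''$, the derivative of ${\bf 1}_F$ is normal to the leaves, so ${\bf 1}_F$ depends only on $\lambda$. The same is true of ${\bf 1}_E$. The two functions agree over the nonempty open set $\Sigma''\setminus\Sigma_0$, hence in the whole region. Thus $F=E$.
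\end{proof}

The next lemma transfers this information from sets to functions.

\begin{lemma}\label{lem:level}
For $\delta\in(0,1/4]$ there is $V_0>0$ with the following property. Let $f\in SBV^2(\R^N)$ have compact support, $0\leq f\leq1$, and $|\{1/8<f\leq7/8\}|\leq V_0$. Then for some $s\in(1/8,1/4)$, the sets $F:=\{f>s\}$ and $F':=\{f>1-s\}$ satisfy, for every Borel set $J\supset J_f$,
$$\HH(J)+\delta\int|\nabla f|^2\geq\frac{\Per(F)+\Per(F')}2+\frac14\HH(J\setminus\partial^*F)\,.$$
\end{lemma}

\begin{proof}
Set $\mathcal D:=\int|\nabla f|^2$ and $V(s):=|\{s<f\leq1-s\}|$. Let $A_s:=\partial^*\{f>s\}\cup\partial^*\{f>1-s\}$ and $a(s):=\HH(A_s\setminus J_f)$, which are defined for a.e.\ $s$. By the coarea formula,
\begin{equation}\label{eq:coarea}
\int_{s_1}^{s_2}a(s)\dd s\leq\big(\mathcal D\,V(s_1)\big)^{1/2}\quad\text{for }\tfrac18\leq s_1<s_2\leq\tfrac14\,.
\end{equation}
We claim that $a(s)\leq\delta\mathcal D+\delta V(s)^{\frac{N-1}N}$ on a subset of $(1/8,1/4)$ of positive measure. Otherwise $a>0$ a.e., so $\mathcal D>0$, and $a(s)\geq2\delta\mathcal D^{1/2}V(s)^{\frac{N-1}{2N}}$ a.e. Then \eqref{eq:coarea} gives
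$$V(s_2)\leq\big(2\delta(s_2-s_1)\big)^{-\frac{2N}{N-1}}V(s_1)^{\frac N{N-1}}\,.$$
Since $N/(N-1)>1$, Stampacchia's iteration lemma \cite[Chapter II, Lemma B.1]{KiSt} shows that $V(3/16)=0$ if $V_0$ is small. By \eqref{eq:coarea}, $a=0$ a.e.\ on $(3/16,1/4)$, a contradiction.

Fix $s$ as in the claim and let $Z:=F\setminus F'$. Then $a(s)\leq\delta\mathcal D+\frac14\Per(Z)$. Since $F'\subset F$, we have $\partial^*Z=\partial^*F\triangle\partial^*F'$, and so $2\HH(A_s)=\Per(F)+\Per(F')+\Per(Z)$. Therefore
\begin{align*}
\HH(J)&\geq\HH(J\setminus A_s)+\HH(A_s)-a(s)\\
&\geq\HH(J\setminus A_s)+\frac{\Per(F)+\Per(F')}2+\frac14\Per(Z)-\delta\mathcal D\,.
\end{align*}
It remains to note that $J\setminus\partial^*F\subset(J\setminus A_s)\cup\partial^*Z$.
\end{proof}

The volumes $|\{1/8<f\leq7/8\}|$, $|F\triangle E|$ and $|F'\triangle E|$ are all at most $8\|f-{\bf 1}_E\|_{L^1}$. The two lemmas can thus be combined when $f=1$ on $O$ and $f$ is close to ${\bf 1}_E$ in $L^1$.

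\subsection{A crack of multiplicity two}

\begin{proof}[Proof of Theorem \ref{thm:ex} (i)]
Write $x=(x',y)\in\R^{N-1}\times\R$, $r:=|x'|$ and $k:=N-2\geq1$. The set $\{r<\varphi(y)\}$ has mean curvature
\begin{equation}\label{eq:H}
\frac{k}{\varphi(1+\varphi'^2)^{1/2}}-\frac{\varphi''}{(1+\varphi'^2)^{3/2}}\,.
\end{equation}
The catenoid is $\{r=\gamma(y)\}$, where $\gamma$ is the maximal solution of $\gamma''=k\gamma^{2k-1}$, $\gamma(0)=1$, $\gamma'(0)=0$. The function $\gamma$ is even and strictly convex, $1+\gamma'^2=\gamma^{2k}$, and $\gamma'$ is unbounded. Hence $\gamma-y\gamma'$ decreases from $1$ to $-\infty$ for $y>0$. Let $y_*$ be its zero and let $\ell_*(y):=\gamma'(y_*)y$. The dilations $\gamma_a(y):=a\gamma(y/a)$ satisfy $\gamma_a\geq\ell_*$, with equality only at $ay_*$. Moreover,
\begin{equation}\label{eq:star}
\partial_a\gamma_a(y)=a^{-1}\big(\gamma_a(y)-y\gamma_a'(y)\big)>0\quad\text{for }|y|<ay_*\,.
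\end{equation}
In this range the catenoid $\{r=\gamma_a\}$ is a radial graph, transversal to the rays from the origin.

\smallskip
\noindent{\it Step 1: two obstacles tangent to infinitely many catenoids.} Take a smooth convex body of revolution $\{y^-\leq y\leq y^+,\ r\leq\varphi_0(y)\}$ with $y^->0$, spherical near its poles, such that $\varphi_0=\ell_*$ on a small compact interval $\mathcal I$ centered at $y_*$. By concavity $\varphi_0\leq\ell_*$, and by \eqref{eq:H} the mean curvature is positive.

Choose $a_j\uparrow1$ and disjoint compact intervals $\mathcal I_j\subset\mathcal I$ centered at $a_jy_*$. Let $\chi_j\in\C^\infty_c(\mathcal I_j)$ equal $1$ near $a_jy_*$. For $y_j<a_jy_*$, let $\ell_j$ be the tangent line to $\gamma_{a_j}$ at $y_j$. Given $\tau>0$, we take $y_j$ so close to $a_jy_*$ that $\chi_j=1$ near $y_j$ and $\|\chi_j(\ell_j-\ell_*)\|_{\C^{j+2}}\leq\tau2^{-j}$. Set
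$$\varphi:=\varphi_0+\sum_{j\geq1}\chi_j(\ell_j-\ell_*)\,,\qquad O_\pm:=\{y^-\leq\pm y\leq y^+,\ r\leq\varphi(|y|)\}\,.$$
These bodies are $\C^\infty$. For small $\tau$ their mean curvature is positive, and $\varphi''<\gamma_a''$ on $\mathcal I$ for $a\in[a_1,1]$.

Put $a_\infty:=1$ and $y_\infty:=y_*$. For $1\leq j\leq\infty$, the function $\gamma_{a_j}-\varphi$ is strictly convex on $\mathcal I$ and has a double zero at $y_j$. Outside $\mathcal I$ we have $\varphi\leq\ell_*<\gamma_{a_j}$. So $\varphi<\gamma_{a_j}$ wherever both are defined, except at $y_j$. Consequently
$$E_j:={\rm int}\big(O_+\cup O_-\cup\{|y|\leq y_j,\ r\leq\gamma_{a_j}(y)\}\big)$$
has a $\C^{1,1}$ boundary, made of a catenoidal neck and of parts of $\partial O_\pm$.

\smallskip
\noindent{\it Step 2: a third obstacle, outside the limit catenoid.} Let
$$R(y):=\gamma(y)+\frac y{\gamma'(y)}=1+\frac1k+\frac{k+1}6y^2+O(y^4)\,.$$
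Fix a small $y_0\in(0,y^-)$ and set $r_0:=R(y_0)$. In the $(r,y)$ plane, let $\mathcal B$ be the closed disc centered at $(r_0,0)$ whose boundary passes through $(\gamma(y_0),\pm y_0)$, and let $\varrho_0$ be its radius. The squared distance from the center to $(\gamma(y),y)$ has derivative $2\gamma'(y)(R(y)-r_0)$. On a fixed neighborhood of $0$, it therefore attains its minimum exactly at $\pm y_0$, and these minima are nondegenerate. As $y_0\to0$, $\mathcal B$ tends to the osculating disc of the curve at $y=0$. That disc meets the curve only at $y=0$, because the curvature $k\gamma^{-k-1}$ strictly decreases with $|y|$. So for small $y_0$ we have $\mathcal B\subset\{r\geq\gamma(y)\}$, with contact only at $\pm y_0$, and $1/\varrho_0$ exceeds the curvature of the curve there.

Let $O_0$ be the solid of revolution generated by $\mathcal B$. Its mean curvature is $\varrho_0^{-1}(1+k(r-r_0)/r)$. This is positive at the contact points, by comparison with the catenoid, and it increases with $r$. Set
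$$S:=\{|y|\leq y_0,\ r=\gamma(y)\}\,,\qquad E':={\rm int}\big(O_0\cup\{|y|\leq y_0,\ \gamma(y)\leq r\leq r_0\}\big)\,.$$
The boundary of $E'$ is $\C^{1,1}$. It consists of $S$ and of $\partial O_0\cap\{r\geq\gamma(y_0)\}$, where the mean curvature is positive. By Step 1 and \eqref{eq:star}, $\overline{E'}\cap\overline{E_j}=\emptyset$ for finite $j$, whereas $\overline{E'}\cap\overline{E_\infty}=S$.

We take $O:=O_+\cup O_-\cup O_0$ and a large ball $B$. The datum is $g=1$ on $\partial O_\pm$, $g=-1$ on $\partial O_0$, and $g=0$ on $\partial B$.

\smallskip
\noindent{\it Step 3: for finite $j$, $\bar u_j:={\bf 1}_{E_j}-{\bf 1}_{E'}$ is an isolated local minimizer of $MS$.} The envelope $E:=E_j\cup E'$ satisfies the assumptions of Lemma \ref{lem:calib}. The function $\bar u_j$ is simple and $MS(\bar u_j)=\Per(E)$. Let $u$ be close to $\bar u_j$ in $L^1$, with $|u|\leq1$ and $MS(u)\leq\Per(E)$. Define $f:=|u|$ in $\O$, $f:=1$ in $O$, and $f:=0$ outside $B$. Then $J_f\subset\widehat J_u$, and Lemma \ref{lem:level} with $\delta=1/4$ gives
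$$\Per(E)\geq\frac34\int_\O|\nabla u|^2+\frac{\Per(F)+\Per(F')}2+\frac14\HH(\widehat J_u\setminus\partial^*F)\,.$$
By Lemma \ref{lem:calib}, $\nabla u=0$, $F=E$ and $\widehat J_u\subset\partial E$. So $u$ is constant on each of the three components $E_j\setminus O$, $E'\setminus O$ and $B\setminus\overline E$ of $\O\setminus\partial E$. Each of them borders an open part of $\partial\O\setminus\partial E$, where $u=g$. Hence $u=\bar u_j$.

\smallskip
\noindent{\it Step 4: conclusion.} Apply Lemma \ref{lem:KS} with $\beta=0$ to each $\bar u_j$. By \eqref{eq:meas}, the corresponding measures $\mu_\e$ converge to $\HH\res\partial E_j+\HH\res\partial E'$. Letting $j=j(\e)\to\infty$ slowly enough, we obtain local minimizers such that
$$u_\e\to u_*:={\bf 1}_{E_\infty}-{\bf 1}_{E'}\,,\qquad\mu_\e\wsto\HH\res\partial E_\infty+\HH\res\partial E'\,.$$
Thus \eqref{H1} holds, $\widehat J_{u_*}=\partial E_\infty\cup\partial E'$, and $\mu_*$ has multiplicity two on $S\setminus\partial S\subset J_{u_*}$.

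Let $X$ be tangential. Both $\partial E_\infty$ and $\partial E'$ are closed $\C^{1,1}$ hypersurfaces whose mean curvature vanishes outside $\partial\O$. So the tangential divergence of $X$ has zero integral on each of them. Denoting by $\nu_{\partial S}$ the outer conormal of $S$, we get
$$\delta MS(u_*)[X]=-\int_S\dive^SX\dd\HH=-\int_{\partial S}X\cdot\nu_{\partial S}\dd\mathcal H^{N-2}\,.$$
Since $S$ is tangent to $\partial O_0$ along $\partial S$, there is a tangential $X$ equal to $\nu_{\partial S}$ on $\partial S$. For this field, $\delta MS(u_*)[X]\neq0$.
\end{proof}

\subsection{A crack with vanishing opening}

\begin{proof}[Proof of Theorem \ref{thm:ex} (ii)]
{\it Step 1: the data.} Let $B:=B_4(0)$, $O_1:=\overline{B_1(0)}$ and $O_2:=\overline{B_\varrho(x_0)}$, where $|x_0|=2$ and $\varrho$ is small. Set $O:=O_1\cup O_2$ and $\Sigma:=\partial O$. We take $g=0$ on $\partial B$ and $g=1$ on $\partial O_1$. On $\partial O_2$, $g$ is smooth, $-1\leq g\leq0$, and $S:=\{g<0\}$ is an open hemisphere. Let $U$ be the harmonic function in $\O$ such that
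$$U=0\text{ on }\partial B\,,\qquad\partial_\nu U=\tfrac12\text{ on }\partial O_1\,,\qquad\partial_\nu U=-\tfrac12\text{ on }\partial O_2\,.$$

We claim that $U>0$ on $\partial O_2$ for small $\varrho$. Let $U_0>0$ be the radial solution of the same problem without $O_2$, and let $\mathcal G>0$ be the Green function of $B$ with pole $x_0$. Consider $\underline U:=U_0/2-K\varrho^{N-1}\mathcal G$. For $K$ large and then $\varrho$ small, $\partial_\nu\underline U\leq\partial_\nu U$ on $\Sigma$ and $\underline U>0$ on $\partial O_2$. The maximum principle gives $U\geq\underline U$, which proves the claim.

We fix such a $\varrho$. For small $\beta>0$, the function $\beta U$ is simple with envelope ${\rm int}\,O$, and
\begin{equation}\label{eq:sign}
c_\beta:=\min_\Sigma|\beta U-g|>0\,,\qquad{\rm sign}(\beta U-g)=-2\partial_\nu U\quad\text{on }\Sigma\,.
\end{equation}
We now show that $\beta U$ is an isolated local minimizer of $MS_\beta$. Let $u\in SBV^2(\O)$ with $|u|\leq1$, and set $w:=u-\beta U$ and $\mathcal D:=\int_\O|\nabla w|^2$. We assume that $\|w\|_{L^1}$ is small, depending on $\beta$. The constants $c,C>0$ below depend neither on $\beta$ nor on $u$. We have
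\begin{gather}
MS_\beta(u)-MS_\beta(\beta U)=\mathcal D+\HH(\widehat J_u)-\Per(O)+\beta\Lambda\,,\label{eq:diff}\\
\Lambda:=2\int_\O\nabla U\cdot\nabla w+\int_{\widehat J_u}|[u]|-\int_\Sigma|\beta U-g|\,.\nonumber
\end{gather}

\noindent{\it Step 2: the surface term.} Define $f:=\min\{1,|w|/c_\beta\}$ in $\O$, $f:=1$ in $O$, and $f:=0$ outside $B$. The trace of $f$ from $\O$ equals $1$ on $\Sigma\cap\{u=g\}$, so $J_f\subset\widehat J_u$. Lemma \ref{lem:level} with $\delta\leq c_\beta^2/2$ and \eqref{eq:quant} give a set $F$ with $O\subset F\subset B$ such that
\begin{equation}\label{eq:surf}
\HH(\widehat J_u)-\Per(O)+\tfrac12\mathcal D\geq c\,\mathcal E\,,\qquad\mathcal E:=I(F)+|F\setminus O|+\HH(\widehat J_u\setminus\partial^*F)\,.
\end{equation}
Let $d:=\dist(\cdot,O)$, and set $\theta:=|\nu_F-\n|+d$ on $\partial^*F$. We have $|\nu_F-\n|^2\leq2(1-\n\cdot\nu_F)$ and $\int_{\partial^*F}d\leq CI(F)+\int_{F\setminus O}\dive(d\,\n)$. Hence
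\begin{equation}\label{eq:tilt}
\int_{\partial^*F}\theta^2\leq C\mathcal E\,.
\end{equation}

\noindent{\it Step 3: a trace inequality.} Let $w_1:=w{\bf 1}_{\O\setminus F}\in SBV(\R^N)$. It satisfies $|w_1|\leq2$ and jumps only on $\partial^*F\cup\widehat J_u$. On $\partial^*F$ its inner trace vanishes, and we call $w^+$ its outer trace. For a fixed $Y\in\C^1(\R^N;\R^N)$ and $i\in\{1,2\}$, integration by parts gives
\begin{equation}\label{eq:ipp}
\Big|\int_\O\big(Y\cdot\nabla(w_1^i)+w_1^i\dive Y\big)+\int_{\partial^*F}(w^+)^i\,Y\cdot\nu_F\Big|\leq C\mathcal E\,.
\end{equation}
Choose $Y$ with $\dive Y=1$ in $\O$ and $Y\cdot\n=1$ on $\Sigma$. Such a field is obtained as the gradient of the solution of a mixed problem with zero Dirichlet data on $\partial B$. Then $Y\cdot\nu_F\geq1-C\theta$ on $\partial^*F$, so that $(w^+)^2Y\cdot\nu_F\geq\frac12(w^+)^2-C\theta^2$. By \eqref{eq:ipp} with $i=2$, \eqref{eq:tilt} and Young's inequality,
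\begin{equation}\label{eq:trace}
\int_\O w_1^2+\int_{\partial^*F}(w^+)^2\leq C(\mathcal D+\mathcal E)\,.
\end{equation}

\noindent{\it Step 4: the term $\Lambda$.} Let $\zeta$ be a smooth field supported near $\Sigma$, with $|\zeta|\leq1$ and $\zeta=2(\partial_\nu U)\nu$ on $\Sigma$. By \eqref{eq:sign}, $|u-g|-|\beta U-g|\geq-w\,\zeta\cdot\nu$ on $\Sigma$. Therefore
$$\int_{\widehat J_u}|[u]|-\int_\Sigma|\beta U-g|\geq\int_{J_u}[w]\,\zeta\cdot\nu_u-\int_\Sigma w\,\zeta\cdot\nu=-\int_\O(\zeta\cdot\nabla w+w\dive\zeta)\,.$$
Set $Z:=2\nabla U-\zeta$. Since $U$ is harmonic, it follows that $\Lambda\geq\int_\O(Z\cdot\nabla w+w\dive Z)$. The integral over $F\setminus O$ is at least $-C(\mathcal D+|F\setminus O|)$. As $Z\cdot\n=0$ on $\Sigma$, we have $|Z\cdot\nu_F|\leq C\theta$ on $\partial^*F$. By \eqref{eq:ipp} with $Y=Z$ and $i=1$, the integral over $\O\setminus F$ is at least $-C\mathcal E-C\int_{\partial^*F}|w^+|\theta$. Using \eqref{eq:tilt} and \eqref{eq:trace}, we conclude that $\Lambda\geq-C(\mathcal D+\mathcal E)$.

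We insert this and \eqref{eq:surf} in \eqref{eq:diff}. For small $\beta$ we get
$$MS_\beta(u)-MS_\beta(\beta U)\geq c(\mathcal D+\mathcal E)\,.$$
By \eqref{eq:trace}, $\int_\O w^2\leq\int_\O w_1^2+4|F\setminus O|\leq C(\mathcal D+\mathcal E)$. So $\beta U$ is an isolated local minimizer.

\smallskip
\noindent{\it Step 5: conclusion.} Let $\beta_j\downarrow0$, and apply Lemma \ref{lem:KS} to $\beta_jU$ with $\eta_\e=\beta_j^2\e$. Note that $MS_{\beta_j}(\beta_jU)\to\Per(O)$. Let $j(\e)\to\infty$ slowly enough and set $\eta_\e:=\beta_{j(\e)}^2\e$. Then $\eta_\e/\e\to0$. In view of \eqref{eq:meas}, we obtain local minimizers with $u_\e\to u_*:=0$ and $\mu_\e\wsto\HH\res\partial O$. However, $\widehat J_{u_*}=\partial O_1\cup S$. For tangential $X$,
$$\delta MS(u_*)[X]=\int_{\partial S}X\cdot\nu_{\partial S}\dd\mathcal H^{N-2}\,,$$
and this is nonzero if $X$ equals the conormal $\nu_{\partial S}$ on the equator $\partial S$.
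\end{proof}

\subsection{Domains with disconnected boundary}\label{sec:disc}

\begin{proof}[Proof of Theorem \ref{thm:bound} (iii)]
If $\partial\O$ is disconnected, then $\R^N\setminus\O$ has a bounded component $O$. Let $F_0$ minimize the perimeter among sets $F$ with $O\subset F\subset O\cup\O$, and let $p_0:=\Per(F_0)>0$. For $\tau\in(0,1/2)$, take $g:=\tau{\bf 1}_{\partial O}$. Set $\mathcal P(u):=\int_\O\big(\frac u\tau(1-\frac u\tau)\big)_+$.

We claim that for small $r>0$, if $0\leq u\leq\tau$, $\mathcal P(u)\leq r$ and $MS(u)\leq p_0$, then $\mathcal P(u)=0$ and $MS(u)=p_0$. Define $f:=u/\tau$ in $\O$, $f:=1$ in $O$, and $f:=0$ elsewhere. Lemma \ref{lem:level} with $\delta=\tau^2/2$ gives $MS(u)\geq p_0+\frac12\int_\O|\nabla u|^2$. Hence $\nabla u=0$ and $\HH(\widehat J_u)=p_0$. For a.e.\ $t\in(0,1)$, the set $\partial^*\{f>t\}$ is then contained in $\widehat J_u$ and has measure at least $p_0$, so it equals $\widehat J_u$. Bounded nested sets with the same reduced boundary coincide. Thus $f$ takes only the values $0$ and $1$, which proves the claim.

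Let $(u_\e,v_\e)$ minimize $AT_\e$ in $\mathcal A_g(\O)$ under the constraint $\mathcal P(u)\leq r$. By truncation we may take $0\leq u_\e\leq\tau$ and $0\leq v_\e\leq1$. A recovery sequence for $\tau{\bf 1}_{F_0}$ shows that $\limsup AT_\e(u_\e,v_\e)\leq p_0$. By \eqref{eq:lsc} and the claim, $\mathcal P(u_\e)\to0$ and $AT_\e(u_\e,v_\e)\to p_0$. The constraint is therefore inactive for small $\e$, and $(u_\e,v_\e)$ is a critical point. Estimate \eqref{eq:bound} would give $p_0\leq C\tau^2$ for every small $\tau$, which is false.
\end{proof}

\section*{Appendix: Approximation of isolated local minimizers}

Energies such as $MS_\beta$ were obtained as $\Gamma$-limits of closely related damage models in \cite{DI,Iurlano}. We prove the two inequalities that we need for $AT_\e$, and then argue as in \cite{KS}.

\begin{proof}[Proof of Lemma \ref{lem:KS}]
{\it Step 1: lower bound.} Let $(u_\e,v_\e)\to(u,1)$ be as in Section \ref{sec:comp}. For $\tau\in(0,1)$, set $\tilde v_\e:=(v_\e-\tau)_+/(1-\tau)$. Young's inequality, applied separately on $\{v_\e>\tau\}$ and on $\{v_\e\leq\tau\}$, gives
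$$e_\e+m_\e\geq\tilde v_\e^2|\nabla u_\e|^2+(1-\tau)^2(1-\tilde v_\e)|\nabla\tilde v_\e|+(1-\tau)\sqrt{\eta_\e/\e}\,|\nabla u_\e|{\bf 1}_{\{v_\e\leq\tau\}}\,.$$
The pairs $(u_\e,\tilde v_\e)$ have bounded energy, so \eqref{eq:lsc} handles the first two terms. For the third, extend all functions outside $\O$ by a Lipschitz extension of $g$. The gradients are bounded in $L^2$ on $\{v_\e>\tau\}$. For a bounded open set $A\supset\widehat J_u$, lower semicontinuity of the total variation thus gives
$$\int_{\widehat J_u}|[u]|\leq\liminf_{\e\to0}\int_A|\nabla u_\e|\leq\liminf_{\e\to0}\int_{\{v_\e\leq\tau\}}|\nabla u_\e|+C_\tau|A|^{1/2}\,.$$
Letting $|A|\to0$ and then $\tau\to0$, we get $\liminf AT_\e(u_\e,v_\e)\geq MS_\beta(u)$.

\smallskip
\noindent{\it Step 2: upper bound at $\bar u$.} Given $\tau>0$, choose $L>0$ and a Lipschitz function $\phi:[0,\infty)\to[0,1]$ with $\phi(0)=0$, $\phi=1$ on $[L,\infty)$, and $2\int_0^\infty(\phi'^2+(1-\phi)^2/4)\leq1+\tau$. Let $J$ be a positive Lipschitz function equal to $|\bar u^+-\bar u^-|$ near $\Sigma$. Set $t:=\dist(\cdot,E)-L\e$, $\ell:=2\sqrt{\e\eta_\e}\,J$, and
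$$u_\e:=\bar u^-+(\bar u^+-\bar u^-)\min\{1,t_+/\ell\}\,,\qquad v_\e:=\phi\big(\max\{-t,\,t-\ell,\,0\}/\e\big)\,.$$
For small $\e$ this pair belongs to $\mathcal A_g(\O)$, and $u_\e\to\bar u$. In the layer $\{0<t<\ell\}$ we have $v_\e=0$ and $|\nabla u_\e|=J/\ell+O(1)$. By the coarea formula, the energy of this layer is
$$\int_\Sigma\Big(\frac{\eta_\e J^2}\ell+\frac\ell{4\e}\Big)+o(1)=\beta\int_\Sigma J+o(1)\,.$$
Outside the layer, the elastic energy tends to $\int_\O|\nabla\bar u|^2$, and the phase-field energy is at most $(1+\tau)\HH(\Sigma)+o(1)$. A diagonal argument in $\tau$ gives pairs with $u_\e\to\bar u$ and $\limsup AT_\e(u_\e,v_\e)\leq MS_\beta(\bar u)$.

\smallskip
\noindent{\it Step 3: local minimizers.} Let $r$ be the radius in the definition of an isolated local minimizer. We minimize $AT_\e$ in $\mathcal A_g(\O)$ under the constraint $\|u-\bar u\|_{L^1}\leq r$. Truncating $u$ to $[-1,1]$ and $v$ to $[0,1]$ preserves the constraint and does not increase the energy. Since $\eta_\e>0$, the direct method gives a minimizer $(u_\e,v_\e)$ with values in these intervals. By Steps 1 and 2, every limit point $u$ of $u_\e$ satisfies $MS_\beta(u)\leq MS_\beta(\bar u)$ and $\|u-\bar u\|_{L^1}\leq r$. Hence $u_\e\to\bar u$ and $AT_\e(u_\e,v_\e)\to MS_\beta(\bar u)$. For small $\e$ the constraint is inactive, so $(u_\e,v_\e)$ is a local minimizer.
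\end{proof}

\end{document}
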